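\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\opp}{^{\mathrm{opp}}}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\newcommand{\sref}[1]{Sect.~\ref{#1}}
\newcommand{\lref}[1]{Lemma~\ref{#1}}
\newcommand{\pref}[1]{Prop.~\ref{#1}}
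\newcommand{\tref}[1]{Thm.~\ref{#1}}

\begin{document}

\title{Phase boundaries and characters of chiral bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The irreducible phase boundaries between two maximal local extensions of a
completely rational conformal QFT are labelled by chiral bimodules. We give a
short proof of this theorem of Bischoff, Kawahigashi, Longo and Rehren,
including the explicit formula for the minimal central projections. We let
intertwiners act on bimodules. A trace formula and an elementary dimension count
show that this action is an isomorphism. The number of irreducible bimodules and
the orthogonality relations, on which the original proof rests, become
corollaries.
\end{abstract}

\section{Introduction}

Two conformal quantum field theories in two dimensions that have their chiral
observables in common can be joined along a timelike line. Such a line is called
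a phase boundary. Causality across it restricts the possible relations between
the fields on its two sides, and one would like to list the relations that remain.

Bischoff, Kawahigashi, Longo and Rehren \cite{BKLR16} turned this question into
one about a finite-dimensional algebra. The two theories are described by
commutative Q-systems with objects $\Theta^L$ and $\Theta^R$, and the irreducible
``boundary conditions'' are the minimal projections of $\Hom(\Theta^R,\Theta^L)$
with respect to a convolution product. Their main theorem
\cite[Thm.~5.5]{BKLR16} determines these projections when the two Q-systems are
the full centres of chiral Q-systems $A$ and $B$ in a modular category. There is
one projection for each irreducible $A$-$B$-bimodule $\mm$, and it is an explicit
multiple of the defect operator of $\mm$. The purpose of this note is to prove
that theorem by more elementary means.

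The original proof is carried out in \cite[Sects.~4.11, 4.12]{BKLR15} and has
three stages. The defect operators are shown to be orthogonal by a graphical
computation with a ``killing ring''. They are then a basis, because the number of
irreducible bimodules is known from the theory of modular invariants
\cite{BEK,EP03} (see also \cite{FRS08}). Finally, a positivity argument converts
their orthogonality into the relations for the convolution product.

The labelling by bimodules was first found in Euclidean CFT by Fr\"ohlich, Fuchs,
Runkel and Schweigert \cite{FRS02,FFRS07}; the defect operators between full
centres appear in \cite{KR}. Fuchs, Schweigert and Stigner \cite{FSS} showed, by
factorizing correlators in three-dimensional TFT, that defects give the
characters of a commutative ``classifying algebra''. A more recent approach
computes the convolution idempotents of Lagrangian algebras in a Drinfeld centre,
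see \cite{BJ} and \cite[Sect.~3.1]{JY}. To apply it here one must identify
$\cC\boxtimes\cC\opp$ with a Drinfeld centre, and the full centres with the
Lagrangian algebras of module categories. Topological proofs of related results
on modular invariants are given in \cite{LMWW}.

Our model is the character theory of a finite group $G$. The regular character
shows that $\CC G\to\bigoplus_V\End(V)$ is injective, the dimensions agree, and
the minimal central projections are read off as multiples of the characters. We
do the same with bimodules in place of representations. The essential step is to
postpone the passage to the full centres. They are cut out of two braided products
$R[A]$ and $R[B]$, and we work with the larger space $\Hom(R[B],R[A])$. Its
dimension, unlike that of $\Hom(\Theta^R,\Theta^L)$, follows at once from
Frobenius reciprocity. Cutting down to the centres then amounts to Schur's lemma.

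None of the three stages above is needed, nor are tensor products of bimodules,
$\alpha$-induction, Drinfeld centres or TFT. Modularity is used once, through the
numerical identity \eref{mod}. Several ingredients have well-known antecedents.
That a defect should be viewed as a character is the idea of \cite{FSS}. Induced
bimodules and averaging over an algebra are standard tools \cite{FRS02}. The
target of the isomorphism in \pref{p:iso} is a form of Ocneanu's double triangle
algebra \cite{BEK}, and the map is a relative of the $S$-transformation of a
punctured torus \cite{BK}.

\sref{s:Q} collects the definitions. The isomorphism is established in
\sref{s:act}. In \sref{s:bound} we recall the link with quantum field theory and
deduce the classification, \tref{t:main}.

\section{Q-systems and bimodules}\label{s:Q}

The material of this section is standard \cite{FFRS06}, \cite[Chs.~3, 4]{BKLR15}.
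Normalizations are those of \cite{BKLR16}.

\subsection{Q-systems}

We work in strict C* tensor categories with simple unit $\id$, conjugates, direct
sums, subobjects and a unitary braiding $\eps_{\rho,\sig}:\rho\sig\to\sig\rho$.
The monoidal product of morphisms is written $\ot$. By ``naturality'' we mean the
naturality of $\eps$ together with
\[
\eps_{\rho,\sig\tau}=(1\ot\eps_{\rho,\tau})(\eps_{\rho,\sig}\ot1),\qquad
\eps_{\rho\sig,\tau}=(\eps_{\rho,\tau}\ot1)(1\ot\eps_{\sig,\tau}).
\]
The standard trace \cite{LRo} is denoted by $\Tr$, and the partial trace over a
leftmost or rightmost factor $\beta$ by $\Tr_\beta$. The form $\Tr(S^*T)$ is a
scalar product on each space of morphisms.

A {\bf Q-system} is an object $P$ with morphisms $w=w_P:\id\to P$ and
$x=x_P:P\to PP$ such that
\begin{gather*}
(w^*\ot1)x=(1\ot w^*)x=1,\qquad (x\ot1)x=(1\ot x)x,\qquad xx^*=(1\ot x^*)(x\ot1),\\
w^*w=d_P,\qquad x^*x=d_P\cdot1,\qquad d_P:=\sqrt{\dim(P)}.
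\end{gather*}
Then $r_P:=xw$ is a standard solution of the conjugacy relations for
$\overline P=P$. The Q-system is commutative if $\eps_{P,P}\,x=x$, and irreducible
if $\Hom(\id,P)=\CC w$.

\subsection{Bimodules}

A {\bf $P$-$Q$-bimodule} $\mm=(\beta,a,b)$ consists of an object $\beta$ and
morphisms $a:\beta\to P\beta$, $b:\beta\to\beta Q$ with
\begin{gather*}
(w_P^*\ot1)a=1=(1\ot w_Q^*)b,\qquad (1\ot b)a=(a\ot1)b=:m,\\
(1\ot a)a=(x_P\ot1)a,\qquad (b\ot1)b=(1\ot x_Q)b.
\end{gather*}
Every bimodule is equivalent to a standard one, i.e., one for which
\begin{equation}\label{std}
a^*=(r_P^*\ot1)(1\ot a),\qquad b^*=(1\ot r_Q^*)(b\ot1),
\end{equation}
and we only consider these. They form a semisimple C* category, and satisfy
$ba^*=(a^*\ot1)(1\ot b)$. A Q-system is called simple if it is irreducible as a
bimodule over itself ($a=b=x$). Irreducible Q-systems are simple.

The average
\[
E_\mm(y):=(d_Pd_Q)^{-1}\,m^*(1\ot y\ot1)m
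\]
is a trace-preserving conditional expectation from $\End(\beta)$ onto the algebra
$\End(\mm)$ of bimodule endomorphisms. Indeed, $m$ and $m^*$ are bimodule
intertwiners between $\beta$ and $P\beta Q$, and by \eref{std} both $m^*m$ and the
partial trace of $mm^*$ over $P$ and $Q$ equal $d_Pd_Q\cdot1$.

An object $\sig$ induces the bimodule $\ff_\sig=(P\sig Q,\,x_P\ot1,\,1\ot x_Q)$.
Put $j_\sig:=w_P\ot1_\sig\ot w_Q$. Composition with $j_\sig$ is a bijection from
the bimodule intertwiners $\ff_\sig\to\mm$ onto $\Hom(\sig,\beta)$. This and the
unit property give
\begin{equation}\label{free}
\ff_\sig\simeq\bigoplus_\mm n_{\sig\mm}\cdot\mm,\qquad
n_{\sig\mm}:=\dim\Hom(\sig,\beta),\qquad
E_{\ff_\sig}(j_\sig j_\sig^*)=(d_Pd_Q)^{-1}\cdot1 .
\end{equation}
Sums over $\mm$ always run over the equivalence classes of irreducible bimodules,
and $\beta$ always denotes the object underlying $\mm$.

The {\bf defect operator} of $\mm$ is
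\[
D_\mm:=\Tr_\beta\big(\eps_{P,\beta}\,ab^*\big)\in\Hom(Q,P).
\]
Since $ab^*=(1\ot1\ot r_Q^*)(m\ot1)$, this agrees with
\cite[Sect.~5.4]{BKLR16}.

\subsection{The full centre}\label{s:full}

The {\bf left centre} of a Q-system $P$ is given by the projection $p\in\End(P)$
defined by
\begin{equation}\label{centre}
d_P\cdot p=(r_P^*\ot1)(1\ot\eps_{P,P}\,x)x=(1\ot r_P^*)(\eps_{P,P}^*\,x\ot1)x .
\end{equation}
It satisfies
\begin{equation}\label{inter}
pw=w,\qquad (p\ot p)x=(p\ot1)xp=(1\ot p)xp .
\end{equation}
The middle expression in \eref{centre} is the defect operator of $P$ as a bimodule
over itself, so $D_P=d_P\cdot p$.

Now let $\cC$ have finitely many irreducible objects; sums over $\rho$ or $\sig$
run over their equivalence classes. The canonical Q-system $R=(\Theta,W,X)$ in
$\cC\boxtimes\cC\opp$ \cite{LR95} is commutative, with
\[
\Theta\simeq\bigoplus_\rho\rho\boxtimes\overline\rho,\qquad
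d_R^2=\sum_\rho\dim(\rho)^2 .
\]
We identify $\cC$ with $\cC\boxtimes\id$. For a Q-system $A$ in $\cC$, the braided
product $R[A]=A\times^+R$ has object $A\Theta$, unit $w_A\ot W$ and coproduct
$(1\ot\eps_{A,\Theta}\ot1)(x_A\ot X)$. An $A$-$B$-bimodule $\mm=(\beta,a,b)$ gives
the $R[A]$-$R[B]$-bimodule $R[\mm]=(\beta\Theta,a_+,b_+)$ with
\begin{equation}\label{Rm}
a_+=(1\ot\eps_{\beta,\Theta}\ot1)(a\ot X),\qquad
b_+=(1\ot\eps_{B,\Theta}\ot1)(b\ot X).
\end{equation}

The {\bf full centre} $Z[A]=(\Theta^L,W^L,X^L)$ of a simple Q-system $A$ is the
left centre of $P=R[A]$. With an isometry $s_A:\Theta^L\to P$ such that
$s_As_A^*=p$,
\begin{equation}\label{Z}
W^L=c_A^{-1}\,s_A^*w_P,\qquad X^L=c_A\,(s_A^*\ot s_A^*)x_Ps_A,\qquad
c_A:=\big(d_Ad_R/d_{Z[A]}\big)^{1/2}.
\end{equation}
It is an irreducible commutative Q-system. We do not assume the value of
$d_{Z[A]}$ to be known. For a second simple Q-system $B$ we define
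$Z[B]=(\Theta^R,W^R,X^R)$, $s_B$ and $c_B$ in the same way. By \eref{inter},
\begin{equation}\label{restr}
R[\mm]\vert_Z:=\big(\beta\Theta,\;c_A(s_A^*\ot1)a_+,\;c_B(1\ot s_B^*)b_+\big)
\end{equation}
is a standard $Z[A]$-$Z[B]$-bimodule. The factors $c_A$ and $c_B$ are forced by
the unit property.

Finally, put $Y_{\sig\rho}:=\Tr(\eps_{\rho,\sig}\eps_{\sig,\rho})$. If $\cC$ is
{\bf modular}, the matrix $Y/d_R$ is unitary. As $Y_{\sig,\id}=\dim(\sig)$, this
implies
\begin{equation}\label{mod}
\sum_\sig\dim(\sig)\,Y_{\sig\rho}=d_R^2\cdot\delta_{\rho,\id}.
\end{equation}

\section{The action of intertwiners on bimodules}\label{s:act}

\subsection{Three identities}

Let $P$ and $Q$ be arbitrary Q-systems, with left centre projections $p$ and $q$,
and let $\mm=(\beta,a,b)$ be a $P$-$Q$-bimodule. An intertwiner $T\in\Hom(Q,P)$
acts on $\beta$ as follows: split off a $Q$-line on the right, carry it across
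$\beta$, convert it by $T$, and absorb it on the left. With
$\tilde b:=\eps_{Q,\beta}^*\,b$, this is
\[
\Phi_\mm(T):=a^*(T\ot1)\,\tilde b=a^*\eps_{P,\beta}^*(1\ot T)\,b\ \in\End(\beta).
\]
We also define the product
\[
S\star T:=x_P^*\,(S\ot T)\,(\eps_{Q,Q}^*)^2\,x_Q\qquad(S,T\in\Hom(Q,P)).
\]
If $Q$ is commutative, the braidings drop out and $\star$ is the usual
convolution.

\begin{lemma}\label{l:three}
For all $S,T\in\Hom(Q,P)$,
\begin{enumerate}\itemsep0mm
\item[\rm(i)] $\Tr\Phi_\mm(T)=\Tr(D_\mm^*T)$,
\item[\rm(ii)] $\Phi_\mm(S)\Phi_\mm(T)=\Phi_\mm(S\star T)$,
\item[\rm(iii)] $E_\mm(\Phi_\mm(T))=\Phi_\mm(pTq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sides equal $\Tr\big(ba^*\eps_{P,\beta}^*(1\ot T)\big)$.

(ii) The bimodule relations and naturality give
\[
\tilde b\,a^*=(1\ot a^*)(\eps_{Q,P}^*\ot1)(1\ot\tilde b),\qquad
(1\ot\tilde b)\,\tilde b=(\eps_{Q,Q}^*\,x_Q\ot1)\,\tilde b .
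\]
Hence
\[
\Phi_\mm(S)\Phi_\mm(T)=a^*(1\ot a^*)\big((S\ot T)\eps_{Q,Q}^*\ot1\big)
(1\ot\tilde b)\,\tilde b=a^*\big((S\star T)\ot1\big)\,\tilde b .
\]

(iii) Inserting \eref{std} and comparing with the two expressions in
\eref{centre}, we have
\[
(b^*\ot1)(1\ot\eps_{Q,Q}\,x_Q)b=d_Q(1\ot q)b,\qquad
(1\ot a^*)(\eps_{P,P}^*\,x_P\ot1)a=d_P(p\ot1)a .
\]
In each of the following two computations, the first step uses the bimodule
relations and the second uses naturality:
\begin{align*}
b^*(\Phi_\mm(T)\ot1)b
&=a^*(T\ot b^*)(\eps_{Q,\beta}^*\ot1)(1\ot x_Q)b\\
&=a^*(T\ot1)\,\eps_{Q,\beta}^*\,(b^*\ot1)(1\ot\eps_{Q,Q}\,x_Q)b
=d_Q\,\Phi_\mm(Tq),\\[1mm]
a^*(1\ot\Phi_\mm(T)^*)a
&=b^*(a^*\ot T^*)(1\ot\eps_{P,\beta})(x_P\ot1)a\\
&=b^*(1\ot T^*)\,\eps_{P,\beta}\,(1\ot a^*)(\eps_{P,P}^*\,x_P\ot1)a
=d_P\,\Phi_\mm(pT)^*.
\end{align*}
The expectation $E_\mm$ is the composite of these two averages, divided by
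$d_Pd_Q$.
\end{proof}

\subsection{Braided products with the canonical Q-system}

From now on, $A$ and $B$ are Q-systems in $\cC$, and $P=R[A]$, $Q=R[B]$. The
action on $R[\mm]$ turns out to be purely chiral.

\begin{lemma}\label{l:chiral}
For an $A$-$B$-bimodule $\mm=(\beta,a,b)$, put
$\hat a:=(1_A\ot\eps_{\beta,\Theta})(a\ot1_\Theta)$ and
$\hat b:=\eps_{Q,\beta}^*(b\ot1_\Theta)$. Then
$\Phi_{R[\mm]}(T)=\phi_\mm(T)\ot1_\Theta$, where
\begin{equation}\label{phi}
\phi_\mm(T):=d_R^{-1}\,\Tr_\Theta\big(\hat a^*(T\ot1_\beta)\,\hat b\big)
\in\End(\beta).
\end{equation}
Moreover,
\begin{equation}\label{phiprop}
\phi_\mm(S)\phi_\mm(T)=\phi_\mm(S\star T),\qquad
E_\mm(\phi_\mm(T))=\phi_\mm(pTq).
\end{equation}
\end{lemma}

\begin{proof}
Because $R$ is commutative, \eref{Rm} gives
$b_+=(1_\beta\ot\eps_{Q,\Theta})(b\ot X)$. Thus
\[
a_+=(\hat a\ot1)(1_\beta\ot X),\qquad
\eps_{Q,\beta\Theta}^*\,b_+=(\hat b\ot1)(1_\beta\ot X),
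\]
and $y:=\Phi_{R[\mm]}(T)$ equals $(1\ot X^*)(G\ot1)(1\ot X)$ with
$G=\hat a^*(T\ot1)\hat b$. The Q-system relations show that
$y(1\ot X^*)=(1\ot X^*)(y\ot1)$, whence $y=(1\ot X^*)\big(y(1\ot W)\ot1\big)$.
Since $\beta$ is chiral, only the summand $\id$ of $\Theta$ contributes to
$\Hom(\beta,\beta\Theta)$. So $y(1\ot W)=\phi\ot W$ with $\phi\in\End(\beta)$, and
$y=\phi\ot1$. Compressing with $1\ot W$ yields $d_R\,\phi=\Tr_\Theta G$.

By \eref{Rm} and $X^*X=d_R\cdot1$, one has
$E_{R[\mm]}(\phi\ot1)=E_\mm(\phi)\ot1$. Hence \eref{phiprop} follows from
\lref{l:three}.
\end{proof}

\subsection{The modular case}

Assume that $\cC$ is modular. The next formula plays the role of the regular
character.

\begin{lemma}\label{l:trace}
For all $T\in\Hom(Q,P)$,
\[
\sum_\mm\dim(\beta)\,\Tr\phi_\mm(T)=d_Ad_B\cdot w_P^*\,T\,w_Q .
\]
\end{lemma}

\begin{proof}
By \eref{phiprop} and \eref{inter}, neither side changes when $T$ is replaced by
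$pTq$. We may therefore assume that $\phi_\mm(T)$ is a bimodule endomorphism for
every $\mm$. Its trace is additive under direct sums of bimodules, and
$\dim(\beta)=\sum_\sig n_{\sig\mm}\dim(\sig)$. So by \eref{free} the left-hand
side equals
\[
\sum_\sig\dim(\sig)\,\Tr\phi_{\ff_\sig}(T)
=d_Ad_B\sum_\sig\dim(\sig)\,\Tr\big(j_\sig^*\,\phi_{\ff_\sig}(T)\,j_\sig\big).
\]
For the bimodule $\ff_\sig$ we have
\begin{align*}
\hat a\,(j_\sig\ot1)&=(1_A\ot\eps_{A\sig B,\Theta})(r_A\ot1_\sig\ot w_B\ot1_\Theta),\\
\hat b\,(j_\sig\ot1)&=\eps_{Q,A\sig B}^*\,(w_A\ot1_\sig\ot r_B\ot1_\Theta).
\end{align*}
Insert these into \eref{phi}, move $w_A$ and $w_B^*$ through the braidings, and use
$r_A^*(1\ot w_A)=w_A^*$ and $(w_B^*\ot1)r_B=w_B$. The result is
\[
j_\sig^*\,\phi_{\ff_\sig}(T)\,j_\sig
=d_R^{-1}\Tr_\Theta\big(\eps_{\sig,\Theta}^*(T_0\ot1_\sig)\eps_{\Theta,\sig}^*\big),
\qquad T_0:=(w_A^*\ot1)\,T\,(w_B\ot1).
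\]
The operator $T_0\in\End(\Theta)$ acts on $\rho\boxtimes\overline\rho$ as a scalar
$t_\rho$, so that
\begin{equation}\label{Ssum}
\Tr\big(j_\sig^*\,\phi_{\ff_\sig}(T)\,j_\sig\big)
=d_R^{-1}\sum_\rho t_\rho\dim(\rho)\,\overline{Y_{\sig\rho}} .
\end{equation}
Multiply by $\dim(\sig)$ and sum over $\sig$. By \eref{mod}, what remains is
$d_R\,t_\id=W^*T_0W=w_P^*Tw_Q$.
\end{proof}

\begin{proposition}\label{p:iso}
The map
\[
\phi:\Hom(Q,P)\to\bigoplus_\mm\End(\beta),\qquad T\mapsto(\phi_\mm(T))_\mm
\]
is bijective. It maps $p\Hom(Q,P)q$ onto $\bigoplus_\mm\CC\cdot1_\beta$.
\end{proposition}

\begin{proof}
Suppose $\phi(T)=0$. For every $S$ we then have $\phi(S\star T)=0$, so by
\lref{l:trace}
\[
0=w_P^*(S\star T)w_Q
=r_P^*(S\ot1)\cdot\eps_{Q,P}^*\,\eps_{P,Q}^*\cdot(1\ot T)r_Q .
\]
By Frobenius reciprocity, $r_P^*(S\ot1)$ runs through all of $\Hom(QP,\id)$. The
braidings are invertible, hence $(1\ot T)r_Q=0$ and $T=0$.

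The two spaces have the same dimension: using $B\sig\simeq\sig B$, Frobenius
reciprocity and \eref{free},
\begin{align*}
\dim\Hom(B\Theta,A\Theta)&=\sum_\sig\dim\Hom(B\sig,A\sig)
=\sum_\sig\dim\Hom(\sig,A\sig B)\\
&=\sum_{\sig,\mm}n_{\sig\mm}^2=\sum_\mm\dim\End(\beta).
\end{align*}
Thus $\phi$ is bijective. By \eref{phiprop} it carries the range of
$T\mapsto pTq$ onto the range of $\bigoplus_\mm E_\mm$, and
$\End(\mm)=\CC\cdot1_\beta$ for irreducible $\mm$.
\end{proof}

\section{Phase boundaries}\label{s:bound}

\subsection{Boundary conditions}

Let $(\Theta^L,W^L,X^L)$ and $(\Theta^R,W^R,X^R)$ be commutative Q-systems, and
write $r^L=X^LW^L$, $r^R=X^RW^R$. The space $K:=\Hom(\Theta^R,\Theta^L)$ is a
commutative *-algebra with unit $W^LW^{R*}$, where product and involution are
\[
S\ast T:=X^{L*}(S\ot T)X^R,\qquad
T^\dagger:=(1\ot r^{R*})(1\ot T^*\ot1)(r^L\ot1).
\]
($T^\dagger$ is called $F(T^*)$ in \cite{BKLR16}.) For the functional
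$\omega(T):=W^{L*}TW^R$, the conjugacy relations give
\begin{equation}\label{scp}
\omega(S^\dagger\ast T)=\Tr(S^*T).
\end{equation}

The rest of this subsection recalls the meaning of $K$ in quantum field theory.
It follows \cite[Sects.~5.1, 5.2]{BKLR16}, and is needed only for the last sentence
of \tref{t:main}.

Let $\cA$ be a completely rational chiral net. Its DHR category $\cC$ is modular
\cite{KLM}, and that of $\cA_{\rm2D}=\cA\ot\cA$ is $\cC\boxtimes\cC\opp$. The two
Q-systems define local extensions $\cB^L$ and $\cB^R$ of $\cA_{\rm2D}$
\cite{LR95}. Here $\cB^L$ is generated by $\cA_{\rm2D}$ and an element $V^L$ with
\[
V^Lu=\Theta^L(u)V^L\ \ (u\in\cA_{\rm2D}),\quad V^LV^L=X^LV^L,\quad
V^{L*}=r^{L*}V^L,\quad W^{L*}V^L=1,
\]
and likewise for $\cB^R$. A {\bf boundary condition} is an extension of
$\cA_{\rm2D}$ generated by $\cB^L$ and $\cB^R$, in which $\cB^L(O_1)$ commutes with
$\cB^R(O_2)$ whenever $O_1$ lies to the spacelike left of $O_2$. It is irreducible
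if $\cA_{\rm2D}$ has trivial relative commutant in it. The {\bf universal
construction} $\cD$ is the extension given by the $\times^-$ product of the two
Q-systems. Its elements are uniquely of the form $uV^LV^R$ with
$u\in\cA_{\rm2D}$, and they are multiplied by means of the above relations and
\begin{equation}\label{exch}
V^RV^L=\eps_{\Theta^R,\Theta^L}^*\,V^LV^R .
\end{equation}

\begin{proposition}[\cite{BKLR16}]\label{p:dict}
The map $\chi(T):=V^{L*}TV^R$ is an algebra isomorphism of $K$ onto the centre of
$\cD$. The irreducible boundary conditions are the extensions $\cD e$, one for each
minimal central projection $e$.
\end{proposition}

\begin{proof}
The element $uV^LV^R$ commutes with $\cA_{\rm2D}$ iff
$u\in\Hom(\Theta^L\Theta^R,\id)$, that is, iff $u=r^{L*}(1\ot T)$ for a unique
$T\in K$. In that case it equals $\chi(T)$. By naturality and
$\eps_{\Theta^R,\Theta^R}X^R=X^R$,
\[
V^R\chi(T)=(1\ot u)(\eps_{\Theta^R,\Theta^L}^*\ot1)(1\ot X^R)V^LV^R
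=(u\ot1)(1\ot X^R)V^LV^R=\chi(T)V^R ,
\]
and similarly $\chi(T)$ commutes with $V^L$. So the relative commutant is the
centre, and
\[
\chi(S)\chi(T)=V^{L*}S\,\chi(T)\,V^R=V^{L*}V^{L*}(T\ot S)V^RV^R=\chi(T\ast S).
\]

Let $v$ be a unitary transporting $\Theta^L$ to the spacelike left of $\Theta^R$,
so that $\eps_{\Theta^R,\Theta^L}=v^*\Theta^R(v)$. The locality requirement says
that all such $vV^L$ commute with $V^R$, which is \eref{exch}. Hence the boundary
conditions are the quotients of $\cD$. In an irreducible quotient exactly one
minimal central projection $e$ survives. Each $\cD e$ is irreducible, so its local
algebras are factors and it has no further quotients. Different $e$ assign
different values to the operators $\chi(T)$.
\end{proof}

\subsection{Classification of boundary conditions}

\begin{theorem}\label{t:main}
{\rm(\cite[Thm.~5.5]{BKLR16})}
Let $\cC$ be a modular C* tensor category, and let $A$ and $B$ be simple (e.g.,
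irreducible) Q-systems in $\cC$ with full centres $(\Theta^L,W^L,X^L)$ and
$(\Theta^R,W^R,X^R)$. The minimal projections of
$[\Hom(\Theta^R,\Theta^L),\ast]$ are
\begin{equation}\label{I}
I_\mm=\frac{\dim(\beta)}{d_A^2d_B^2d_R^2}\cdot D_{R[\mm]\vert_Z},
\end{equation}
one for each equivalence class of irreducible $A$-$B$-bimodules $\mm$. They form a
basis and satisfy
\[
I_\mm^\dagger=I_\mm,\qquad I_\mm\ast I_{\mm'}=\delta_{\mm\mm'}\cdot I_\mm,\qquad
\sum_\mm I_\mm=W^LW^{R*}.
\]
If $\cC$ is the DHR category of a completely rational chiral net, then the
$\chi(I_\mm)$ are the minimal central projections of $\cD$, and they classify the
irreducible boundary conditions.
\end{theorem}

\begin{proof}
{\em The characters.} The map $T\mapsto T':=c_Ac_B\,s_ATs_B^*$ is a bijection from
$K$ onto $p\Hom(Q,P)q$. By \eref{restr}, \lref{l:chiral} and \pref{p:iso}, for
irreducible $\mm$ we have
\[
\Phi_{R[\mm]\vert_Z}(T)=\Phi_{R[\mm]}(T')=\pi_\mm(T)\cdot1_{\beta\Theta}
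\]
with numbers $\pi_\mm(T)$, and $T\mapsto(\pi_\mm(T))_\mm$ is a bijection from $K$
onto $\bigoplus_\mm\CC$. It is multiplicative by \lref{l:three}(ii) applied to
$R[\mm]\vert_Z$, since $Z[B]$ is commutative. Let us define $I_\mm$ by
$\pi_{\mm'}(I_\mm)=\delta_{\mm\mm'}$. These are the minimal idempotents of $K$;
they form a basis and add up to the unit. The involution permutes them, and
$I_\mm^\dagger\ast I_\mm\neq0$ by \eref{scp}. Hence $I_\mm^\dagger=I_\mm$.

{\em The formula.} By \eref{scp} and \lref{l:three}(i), for all $T\in K$,
\begin{equation}\label{riesz}
\Tr(I_\mm^*T)=\omega(I_\mm)\cdot\pi_\mm(T),\qquad
\Tr\big(D_{R[\mm]\vert_Z}^*T\big)=d_R^2\dim(\beta)\cdot\pi_\mm(T).
\end{equation}
So $I_\mm$ is a multiple of $D_{R[\mm]\vert_Z}$. By \eref{Z} we have
$w_P^*T'w_Q=c_A^2c_B^2\,\omega(T)$, and \lref{l:trace} applied to $I_\mm'$ reads
$\dim(\beta)^2=d_Ad_B\,c_A^2c_B^2\,\omega(I_\mm)$. Therefore
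\begin{equation}\label{Ic}
I_\mm=\frac{\dim(\beta)}{d_Ad_B\,c_A^2c_B^2\,d_R^2}\cdot D_{R[\mm]\vert_Z}.
\end{equation}

{\em The constants.} Apply \eref{Ic} to the pair $(A,A)$ and the irreducible
bimodule $\mm=A$. Here $\dim(\beta)=d_A^2$, and $D_P=d_P\cdot p$ gives
$D_{R[A]\vert_Z}=c_A^2\,s_A^*D_Ps_A=c_A^2d_Ad_R\cdot1$. Thus
$I_A=d_{Z[A]}d_R^{-2}\cdot1$. This is a nonzero idempotent, while
$1\ast1=d_{Z[A]}\cdot1$. It follows that $d_{Z[A]}=d_R$, i.e., $c_A^2=d_A$.
Likewise $c_B^2=d_B$, and \eref{Ic} becomes \eref{I}.

The last assertion now follows from \pref{p:dict}.
\end{proof}

The known results that entered the original proof can now be read off.

\begin{corollary}
The number of inequivalent irreducible $A$-$B$-bimodules equals
$\dim\Hom(\Theta^R,\Theta^L)$. One has $d_{Z[A]}=d_R$, and for irreducible
$\mm,\mm'$
\[
\Tr\big(D_{R[\mm]\vert_Z}^*D_{R[\mm']\vert_Z}\big)
=d_A^2d_B^2d_R^4\cdot\delta_{\mm\mm'}.
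\]
\end{corollary}

\begin{proof}
The first two statements were obtained above. For the third, insert \eref{I} into
the second of the equations (\ref{riesz}).
\end{proof}

\subsection{Example: The canonical extension and the Ising model}

In the boundary condition labelled by $\mm$, the central operator $\chi(T)$ takes
the value $\pi_\mm(T)$, for which \eref{phi} is an explicit formula. Take
$A=B=\id$. Both full centres are then $R$, and the irreducible bimodules are the
sectors $\sig$. The isometric charged fields of charge
$\rho\boxtimes\overline\rho$ are $\Psi^L_\rho=W_\rho^*V^L$ and
$\Psi^R_\rho=W_\rho^*V^R$, where $W_\rho:\rho\boxtimes\overline\rho\to\Theta$ has
$W_\rho^*W_\rho=d_R/\dim(\rho)^2$. By \eref{Ssum}, the operator
$\Psi_\rho^{L*}\Psi_\rho^R=\chi(W_\rho W_\rho^*)$ takes the value
\[
\pi_\sig(W_\rho W_\rho^*)=\frac{\overline{Y_{\sig\rho}}}{\dim(\sig)\dim(\rho)} .
\]
In the Ising model, the two nontrivial charges (of dimensions $1$ and $\sqrt2$)
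give the pairs of values $(1,1)$, $(1,-1)$ and $(-1,0)$. These are the trivial,
the fermionic and the dual boundary of \cite[Sect.~5.3]{BKLR16}.

\section{Outlook: degenerate braidings}

Lemmas \ref{l:three} and \ref{l:chiral} do not use modularity. Hence an
irreducible chiral bimodule defines a character of $K$ also when the braiding is
degenerate. What is lost is \lref{l:trace}, and with it the guarantee that these
characters are distinct and exhaustive. For the representation category of a finite
group and $A=B=\id$, one has $Y_{\sig\rho}=\dim(\sig)\dim(\rho)$, so they all
coincide. The missing characters then belong to the nontrivial conjugacy classes
\cite{R16}. We leave open whether the method extends to a description of all
boundary conditions in the degenerate case.

\end{document}
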